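# Moment map C\*-algebras and change of presentation

Claude

*Autonomous unpublished manuscript*

**Contents**

1 – Introduction

2 – A simple example

3 – Morphisms of Kronecker modules

4 – A continuum of algebras

5 – Representations of bounded dimension

6 – Weights in the $g$-fan, and applications

## 1 Introduction

### 1.1 C\*-algebras of quivers with relations

Let $Q$ be a finite quiver with vertex set $Q_0$, let $I$ be a two-sided ideal of $\mathbb CQ$, and let $A=\mathbb CQ/I$. We write $e_i$ for the idempotent of the vertex $i$. Fix $\theta\in\mathbb R^{Q_0}$. A *harmonic representation* consists of a Hilbert space $H=\bigoplus H_i$ and a bounded operator $a:H_i\to H_j$ for each arrow $a:i\to j$, satisfying the relations $I$ and the moment map equation

$$\sum_a(a^*a-aa^*)=\sum_i\theta_ie_i.\tag{1}$$

Let $C_R$ be the universal unital C\*-algebra for the harmonic representations whose arrows have norm at most $R$, and put

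$$C(Q,I,\theta)=\varprojlim_R C_R .$$

If $Q$ has no oriented cycle, induction on the vertices shows that (1) bounds the norms of the arrows in terms of $\max|\theta_i|$. In that case $C(Q,I,\theta)$ is a C\*-algebra. In general it is a pro-C\*-algebra. Another choice of sign or normalisation in (1) only rescales $\theta$.

For a finite-dimensional $A$-module $M$, put $\theta(M)=\sum\theta_i\dim M_i$. The module is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(N)\le0$ for all submodules $N$. It is *$\theta$-stable* if moreover $M\neq0$ and the inequality is strict for $0\ne N\ne M$. The following result is due to King [11] and rests on the theorem of Kempf and Ness [10]. For real $\theta$, see also [7].

**Theorem 1.1 (King).** *A finite-dimensional $A$-module is isomorphic to a harmonic representation if and only if it is a direct sum of $\theta$-stable modules. Two finite-dimensional harmonic representations which are isomorphic as modules are unitarily equivalent.*

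The finite-dimensional irreducible representations of $C(Q,I,\theta)$ therefore correspond to the $\theta$-stable modules, and this algebra may be viewed as a noncommutative moduli space. Infinite-dimensional solutions of (1), for quivers without relations, were studied by Kruglyak, Rabanovich and Samoilenko [12] in the form of projections with scalar sum, and by Kruglyak and Roiter [13].

### 1.2 Change of presentation

Stability depends only on $A$ and $\theta$, whereas equation (1) uses the arrows. Haiden, Katzarkov, Kontsevich and Pandit conjecture that $C(Q,I,\theta)$ nevertheless depends only on $A$ and $\theta$ [8, Conjecture 5.8]. We take this in its weakest sense, namely that two presentations of $A$ give abstractly isomorphic algebras. We show that the conjecture is false, both for C\*-algebras and for pro-C\*-algebras.

**Theorem A.** *There are a quiver $Q$ with four vertices and no oriented cycle, an integral weight $\theta$, and admissible ideals $I,I'$ with the following properties. The algebras $\mathbb CQ/I$ and $\mathbb CQ/I'$ have dimension $15$ and are isomorphic by an isomorphism fixing the vertices. The C\*-algebras $C(Q,I,\theta)$ and $C(Q,I',\theta)$ are not isomorphic, and not even Morita equivalent.*

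**Theorem B.** *There is a finitely presented algebra with a continuum of presentations, on one quiver with one vertex, whose pro-C\*-algebras for $\theta=0$ are pairwise non-isomorphic.*

We also prove a corrected form of the conjecture. Call a presentation *acyclic* if $Q$ has no oriented cycle and $I$ lies in the ideal generated by the arrows. Redundant arrows are allowed. The vertices then correspond to the simple $A$-modules, so $\theta$ has an intrinsic meaning. For $C=C(Q,I,\theta)$, let $J_d$ be the intersection of the kernels of the representations of dimension at most $d$.

**Theorem C.** *The projective system of C\*-algebras $(C/J_d)_{d\ge1}$ is the same, up to isomorphism, for all acyclic presentations of $A$. The isomorphisms can be chosen compatible with Theorem 1.1. In particular, the pro-C\*-algebra $\varprojlim C/J_d$ depends only on $A$ and $\theta$.*

The last result concerns $C$ itself. The $g$-fan is defined in chapter 6.

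**Theorem D.** *Consider an acyclic presentation of $A$.*

*1 – If $\theta$ lies in the $g$-fan of $A$, there are finitely many $\theta$-stable modules $S$ up to isomorphism, and $C\simeq\prod_S\operatorname{End}_{\mathbb C}(S)$.*

*2 – One has $C\ne0$ if and only if $\theta$ is a limit of weights admitting a nonzero semistable module. In that case $C$ has a tracial state.*

For Dynkin graphs without relations, the finite-dimensionality of the irreducible solutions goes back to [13].

### 1.3 Plan of the following chapters

Chapter 2 treats the Kronecker quiver. There the two algebras to be compared coincide, but no isomorphism between them is compatible with Theorem 1.1.

Chapter 3 proves Theorem A. The modules are morphisms between Kronecker modules. For one presentation a norm estimate forces the morphism to vanish. For a general presentation we construct an infinite-dimensional solution in which it does not vanish.

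Chapter 4 proves Theorem B, using only limits of finite-dimensional representations.

Chapters 5 and 6 prove Theorems C and D.

## 2 A simple example

We shall use the following observation three times.

**Lemma 2.1.** *Let $C$ be a C\*-algebra generated by a set $G$ closed under adjoints. Let $\sigma$ and $\pi_N$ be representations on $E$ and $H_N$, and let $V_N:E\to H_N$ be isometries. Suppose that*

$$\|\pi_N(c)V_N-V_N\sigma(c)\|\longrightarrow0$$

*for all $c\in G$. Then $\sigma(c)=\lim V_N^*\pi_N(c)V_N$ for all $c\in C$.*

*Proof.* The elements for which the displayed norm tends to $0$ form a closed subalgebra. ∎

Fix $m\ge3$. The Kronecker quiver has arrows $x_1,\dots,x_m:0\to1$. Let $B$ be its C\*-algebra for $I=0$ and $\theta=(1,-1)$. The equations are

$$\sum x_i^*x_i=e_0,\qquad\sum x_ix_i^*=e_1 .$$

Every unit vector of $\mathbb C^m$ defines a representation of $B$ on $\mathbb C\oplus\mathbb C$.

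Other representations come from paths. Let $Z$ be either $\mathbb Z$ or a cyclic group of even order, and let $(\xi_k)$ be the standard basis of $\ell^2(Z)$. The *edge $k$* joins $k$ to $k+1$. Give it a label $\ell(k)\in\{1,\dots,m\}$ and a weight $u_k\in(0,1]$, with $\ell(k)\ne\ell(k+1)$. If the edge $k$ has even end $p$, odd end $q$ and label $i$, put

$$x_i\xi_p=\sqrt{u_k}\,\xi_q.\tag{2}$$

Put $x_i\xi_p=0$ if no edge at $p$ has label $i$. Edges with the same label are disjoint. Hence $\sum x_i^*x_i$ on the even vectors, and $\sum x_ix_i^*$ on the odd vectors, are diagonal with entry $u_{k-1}+u_k$ at $\xi_k$.

To an interval of $2N$ consecutive vertices we attach an *averaging isometry* $\mathbb C\oplus\mathbb C\to\ell^2(Z)$. It sends the two basis vectors to $N^{-1/2}\sum\xi_k$, the sums being taken over the even and over the odd vertices of the interval.

For $g\in GL_m(\mathbb C)$ and a Kronecker module $X$, let $X^g$ be obtained by replacing $x_i$ with $\sum_jg_{ij}x_j$. This is a change of presentation of the path algebra, and it permutes the stable modules.

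**Proposition 2.2.** *The following conditions are equivalent.*

*1 – There is an automorphism $\varphi$ of $B$ such that $\pi\circ\varphi\simeq\pi^g$ as modules, for every finite-dimensional irreducible representation $\pi$.*

*2 – The matrix $g$ is a scalar multiple of a unitary matrix.*

*Proof.* Unitary matrices act on $B$, and scalars act trivially on isomorphism classes. So 2 implies 1.

For the converse, the singular value decomposition allows us to take $g=\operatorname{diag}(t_1,\dots,t_m)$ with all $t_i>0$. Suppose that $\varphi$ exists and that $t_1\ne t_2$.

Let $\pi_N$ be given by (2) on the cycle of length $4N+2$, with all weights $\frac12$ and labels

$$(12)^N\,3\,(12)^N\,3 .$$

Each label occurs equally often on even and on odd edges. We can therefore rescale the $\xi_k$ to obtain $\pi_N^g\simeq\pi_N$. By Theorem 1.1, $\pi_N\circ\varphi$ is unitarily equivalent to $\pi_N$. The element

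$$c=x_1^*x_1(2x_1^*x_1-1)$$

is killed by every $\pi_N$, and hence so is $\varphi(c)$.

Let $\sigma$ be defined by the unit vector $2^{-1/2}(1,1,0,\dots,0)$. The averaging isometries of the first $2N$ vertices satisfy the hypothesis of Lemma 2.1, with error $O(N^{-1/2})$. Thus $\sigma(\varphi(c))=0$. But in $\sigma\circ\varphi\simeq\sigma^g$ we have $|x_1|^2=t_1^2/(t_1^2+t_2^2)$, which is neither $0$ nor $\frac12$. This is a contradiction. ∎

## 3 Morphisms of Kronecker modules

### 3.1 The presentations

We keep $m\ge3$. Let $Q$ be the quiver

$$\begin{array}{ccc}
0&\xrightarrow{\ x_1,\dots,x_m\ }&1\\
{\scriptstyle a}\big\downarrow&&\big\downarrow{\scriptstyle b}\\
0'&\xrightarrow{\ y_1,\dots,y_m\ }&1'
\end{array}$$

with $\theta_0=\theta_{0'}=1$ and $\theta_1=\theta_{1'}=-1$. For $g\in GL_m(\mathbb C)$, let $I_g$ be generated by the elements

$$y_ia-\sum_jg_{ij}\,bx_j\qquad(1\le i\le m).$$

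These ideals are admissible. A linear change of the $y_i$ shows that all the algebras $\mathbb CQ/I_g$ are isomorphic, by isomorphisms fixing the vertices. Their dimension is $3m+6$.

Put $C_g=C(Q,I_g,\theta)$. Equation (1) becomes

$$\begin{aligned}
\sum x_i^*x_i&=e_0-a^*a,&\qquad\sum x_ix_i^*&=e_1+b^*b,\\
\sum y_i^*y_i&=e_{0'}+aa^*,&\sum y_iy_i^*&=e_{1'}-bb^*.
\end{aligned}\tag{3}$$

The quotient of $C_g$ by $a=b=0$ is $B\times B$.

Unitary changes of the $x_i$ and of the $y_i$ preserve (3). We may therefore assume that $g$ is diagonal with entries $t_i>0$. The relations are then

$$y_ia=t_i\,bx_i.\tag{4}$$

### 3.2 The unitary case

**Proposition 3.1.** *If all the $t_i$ are equal, then $a=b=0$ in $C_g$. Hence $C_g=B\times B$.*

*Proof.* Let $t$ be the common value, and put $\alpha=\|a\|^2$ and $\beta=\|b\|^2$. By (3) and (4),

$$a^*a+(a^*a)^2=\sum(y_ia)^*(y_ia)=t^2\sum x_i^*b^*bx_i\le t^2\beta\,e_0,$$

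$$bb^*+(bb^*)^2=\sum(bx_i)(bx_i)^*=t^{-2}\sum y_iaa^*y_i^*\le t^{-2}\alpha\,e_{1'} .$$

Taking norms gives $\alpha+\alpha^2\le t^2\beta\le\alpha$. So $\alpha=\beta=0$. ∎

### 3.3 Finite-dimensional representations

The following lemma is the usual trace computation behind Theorem 1.1. It holds for any $(Q,I,\theta)$, and $H$ may have infinite dimension.

**Lemma 3.2.** *Let $N$ be a finite-dimensional submodule of a harmonic representation $H$. Then $\theta(N)\le0$. If $\theta(N)=0$, then $N$ is stable under the adjoints of the arrows.*

*Proof.* Let $P$ be the orthogonal projection onto $N$. For each arrow $c$ we have $cP=PcP$. Compress (1) by $P$ and take the trace. In terms of Hilbert–Schmidt norms, this gives

$$\theta(N)=\sum_c\bigl(\|cP\|_2^2-\|c^*P\|_2^2\bigr)=-\sum_c\|(1-P)c^*P\|_2^2 .\qquad∎$$

**Proposition 3.3.** *Let $g$ be arbitrary.*

*1 – Every finite-dimensional representation of $C_g$ factors through $B\times B$.*

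*2 – A central projection of $C_g$ takes a single value on all finite-dimensional irreducible representations of the first factor $B$. The same holds for the second factor.*

*Proof.* 1 – By (4), the spaces $K=\ker a\oplus\ker b$ and $L=\operatorname{im}a\oplus\operatorname{im}b$ are submodules. Taking traces in the first line of (3), we obtain

$$\theta(K)+\theta(L)=\dim H_0-\dim H_1=\|a\|_2^2+\|b\|_2^2 .$$

The left side is at most $0$ by Lemma 3.2.

2 – A finite-dimensional representation of $B$ has dimension vector $(d,d)$ for some $d$. Let $Z_d$ be the compact space of representations of $B$ on $\mathbb C^d\oplus\mathbb C^d$. By Theorem 1.1, $Z_d/(U(d)\times U(d))$ maps continuously and bijectively onto the moduli space of semistable Kronecker modules of dimension $(d,d)$. This moduli space is an irreducible projective variety [11]. Hence $Z_d$ is connected.

The trace of the given projection is a continuous integer-valued function on $Z_d$, so it is constant. Evaluate it on a direct sum of $d$ points of $Z_1$. It equals $0$ or $2d$, according as the projection is $0$ or $1$ on $Z_1$. ∎

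### 3.4 A representation joining the two factors

**Proposition 3.4.** *Suppose that the $t_i$ are not all equal. Then $C_g$ has an irreducible representation $\pi$ such that*

$$\ker\pi\subset\ker\sigma\cap\ker\sigma',$$

*where $\sigma$ and $\sigma'$ are two-dimensional irreducible representations of the first and second factors $B$ respectively.*

*Proof.* After renumbering, $\kappa=t_1/t_2<1$. Label the edges of $\mathbb Z$ as follows:

- $\ell(0)=3$;
- for $k>0$, $\ell(k)=1$ if $k$ is odd and $\ell(k)=2$ if $k$ is even;
- for $k<0$, $\ell(k)=2$ if $k$ is odd and $\ell(k)=1$ if $k$ is even.

Put $\tau_k=t_{\ell(k)}^{-2}$ for even $k$, and $\tau_k=t_{\ell(k)}^{2}$ for odd $k$.

*Step 1: a recurrence.* We construct numbers $r_k>0$ and $s_k\in(-1,1)$, for $k\in\mathbb Z$, such that

$$s_k=s_{k-1}+2r_k,\qquad r_{k+1}=\tau_k\,\frac{1+s_k}{1-s_k}\,r_k.\tag{5}$$

Define $w_k$ by $w_0=1$ and $w_{k+1}=\tau_kw_k$. Our labels give $w_{k+2}=\kappa^2w_k$ for $k\ge1$, and $w_{k-2}=\kappa^2w_k$ for $k\le0$. So there is $c\ge1$ with $w_k\le c\kappa^{|k|}$ for all $k$. Choose $\delta\in(0,1)$ such that

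$$\rho=\kappa\,\frac{1+\delta}{1-\delta}<1,$$

and put $\varepsilon=\delta(1-\rho)/(2c)$.

Start from $r_0=s_0=\varepsilon$ and $s_{-1}=-\varepsilon$, and solve (5) in both directions. If the $s_j$ already defined satisfy $|s_j|\le\delta$, the next $r_k$ satisfies

$$0<r_k\le\varepsilon w_k\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^{|k|}\le\varepsilon c\rho^{|k|}.$$

The next $s_j$ then has absolute value at most $2\varepsilon c/(1-\rho)=\delta$. So the construction continues indefinitely. As $k\to+\infty$, $r_k$ tends to $0$ and $s_k$ increases to a limit $s\le\delta$.

*Step 2: the operators.* Put

$$u_k=\frac{1-(-1)^ks_k}{2},\qquad v_k=\frac{1+(-1)^ks_k}{2}.$$

Let $H=\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$, with bases $(\xi_k)$ and $(\eta_k)$. The even and odd $\xi_k$ span $H_0$ and $H_1$. The even and odd $\eta_k$ span $H_{0'}$ and $H_{1'}$.

Define the $x_i$ on the first copy by (2) with weights $u_k$. Define the $y_i$ on the second copy with the same labels and weights $v_k$. Finally, put

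$$a\xi_p=\sqrt{r_p}\,\eta_p\quad(p\text{ even}),\qquad b\xi_q=\sqrt{r_q}\,\eta_q\quad(q\text{ odd}).$$

The first equation of (5) gives

$$u_{k-1}+u_k=1-(-1)^kr_k,\qquad v_{k-1}+v_k=1+(-1)^kr_k .$$

These are the four equations (3).

On an edge $k$ with even end $p$ and odd end $q$, relation (4) reads

$$v_kr_p=t_{\ell(k)}^2u_kr_q .$$

For even $k$ we have $(p,q)=(k,k+1)$, and for odd $k$ we have $(p,q)=(k+1,k)$. In both cases this is the second equation of (5). If no edge at $p$ has label $i$, both sides of (4) kill $\xi_p$. We have thus defined a representation $\pi$ of $C_g$.

*Step 3: irreducibility.* The label $3$ occurs only once. Hence $\pi(x_3^*x_3)$ is a nonzero multiple of the projection onto $\xi_0$. The vector $\xi_0$ is cyclic, since all $u_k$ and $r_k$ are positive. A closed invariant subspace either contains $\xi_0$ or is orthogonal to it, so it is $H$ or $0$.

*Step 4: the limits.* Let $\sigma$ and $\sigma'$ be given by the unit vectors

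$$x=\Bigl(\sqrt{\tfrac{1+s}2},\sqrt{\tfrac{1-s}2},0,\dots,0\Bigr),\qquad y=\Bigl(\sqrt{\tfrac{1-s}2},\sqrt{\tfrac{1+s}2},0,\dots,0\Bigr).$$

Take the averaging isometries of the interval $[2N,4N)$, in the first copy for $\sigma$ and in the second copy for $\sigma'$. On these intervals $r_k\to0$ and $s_k\to s$ uniformly, and the ends contribute $O(N^{-1/2})$. Lemma 2.1 applies with $\pi_N=\pi$, and gives the inclusion of kernels. ∎

### 3.5 Comparison of the algebras

**Theorem 3.5.** *Let $m\ge3$ and $g\in GL_m(\mathbb C)$. If $g$ is a scalar multiple of a unitary matrix, then $C_g\simeq B\times B$. Otherwise $C_g$ is not Morita equivalent to $B\times B$.*

*Proof.* The first assertion is Proposition 3.1. For the second, consider the following property of a unital C\*-algebra:

> Some central projection takes different values on two finite-dimensional irreducible representations.

A Morita equivalence of unital C\*-algebras identifies their centres. It also identifies their irreducible representations, preserving central characters and finite-dimensionality. The property is therefore a Morita invariant, and $B\times B$ has it.

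Suppose that the $t_i$ are not all equal, and let $z$ be a central projection of $C_g$. In the notation of Proposition 3.4, $\pi(z)$ is $0$ or $1$. Since $\ker\pi\subset\ker\sigma\cap\ker\sigma'$, both $\sigma(z)$ and $\sigma'(z)$ have this same value. By Proposition 3.3, $z$ takes this value on every finite-dimensional irreducible representation. So $C_g$ does not have the property. ∎

Taking $m=3$ proves Theorem A. For instance, replacing the single relation $y_1a=bx_1$ by $y_1a=t\,bx_1$ changes the Morita class for every positive $t\ne1$, however close to $1$.

## 4 A continuum of algebras

In this chapter $Q$ has one vertex and $\theta=0$. The stable modules are then the finite-dimensional simple modules.

### 4.1 An auxiliary algebra

Let $q\in\mathbb C^*$ not be a root of unity. Let $W_q$ have generators $x,y,h,k$ and relations

$$hk=kh,\quad hx=qxh,\quad yh=qhy,\quad xk=qkx,\quad ky=qyk,$$

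$$xy=(1-h)(1-qk),\qquad yx=(1-qh)(1-k).$$

This is a generalized Weyl algebra in the sense of Bavula [2]. The element $u=qhk$ is central.

For $\lambda\in\mathbb C^*$, let $L_\lambda$ be the one-dimensional module with $h=k=0$, $x=\lambda$ and $y=\lambda^{-1}$.

For $n\ge1$ we define two modules $V_n^\pm$ with basis $v_0,\dots,v_{n-1}$. Put $(\alpha,\beta)=(1,q^{n-1})$ for the sign $+$, and $(\alpha,\beta)=(q^{-n},q^{-1})$ for the sign $-$. Then set

$$hv_j=q^j\alpha v_j,\quad kv_j=q^{-j}\beta v_j,\quad xv_j=c_jv_{j+1},\quad yv_{j+1}=c_jv_j,$$

where $xv_{n-1}=yv_0=0$ and

$$c_j^2=(1-q^{j+1}\alpha)(1-q^{-j}\beta)\ne0\qquad(0\le j<n-1).$$

On $V_n^\pm$ we have $u=q^{\pm n}$. Declare the basis orthonormal. Then $h$ and $k$ are normal, $x^*x=yy^*$ and $xx^*=y^*y$. So $V_n^\pm$ is harmonic, and so is $L_\lambda$.

**Lemma 4.1.** *The finite-dimensional simple $W_q$-modules are the $L_\lambda$ and the $V_n^\pm$.*

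*Proof.* These modules are simple. Conversely, let $v$ be a common eigenvector of $h$ and $k$ in a finite-dimensional simple module. The vectors $x^jv$ and $y^jv$ span a submodule, hence the whole module.

If both eigenvalues of $v$ vanish, then $h=k=0$ and $xy=yx=1$. The module is then some $L_\lambda$.

Otherwise the nonzero vectors among the $x^jv$ and $y^jv$ have distinct pairs of eigenvalues. They form a basis $v_0,\dots,v_{n-1}$ with eigenvalues $(q^j\alpha,q^{-j}\beta)$ for some $\alpha,\beta$, and $yv_0=xv_{n-1}=0$. Thus

$$(1-\alpha)(1-q\beta)=0=(1-q^n\alpha)(1-q^{1-n}\beta).$$

Since $q^n\ne1$, the only solutions are the two pairs above. Rescaling the basis gives $V_n^\pm$. ∎

### 4.2 The presentations

Take $q=\frac12$, and fix $\omega$ of modulus $1$ which is not a root of unity. Objects attached to $W_\omega$ carry a prime. For $t>0$, let $A_t$ be the quotient of $W_q\otimes W_\omega\otimes\mathbb C[z]$ by the relation

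$$z\,(x-t)\bigl(x-t(2+u')\bigr)=0 .$$

We present it with the nine loops $x,y,h,k,x',y',h',k',z$, and denote the corresponding pro-C\*-algebra by $C(t)$. Rescaling $x$ and $y$ by inverse factors shows that all the $A_t$ are isomorphic.

Let $\operatorname{Irr}_n$ be the set of classes of continuous irreducible representations of $C(t)$ of dimension $n$. Give it the weakest topology in which the traces of all elements of $C(t)$ are continuous. This space depends only on the pro-C\*-algebra.

It is the moduli space of simple $A_t$-modules of dimension $n$, with its classical topology. Indeed, the harmonic representations modulo $U(n)$ form a space homeomorphic to the affine quotient of the module variety [10], [14]. Traces of elements of $C(t)$ are continuous on it, and traces of elements of $A_t$ generate its coordinate ring [15].

A simple $A_t$-module is the tensor product of a simple $W_q$-module and a simple $W_\omega$-module, on which $z$ acts by a scalar. The tensor product of the metrics above is harmonic. The central elements $u,u'$ take finitely many values on $\operatorname{Irr}_n$, so each of their level sets is open and closed. Consequently the isolated points, in all dimensions, are the modules

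$$V_i^\pm\otimes V_j'^{\,\pm},\qquad z=0,\tag{6}$$

with independent signs.

For $n\ge2$ there are four other components. Two are copies of $\mathbb C^*$, formed by the modules $V_n^\pm\otimes L'_\lambda$. The remaining two consist of the modules $L_\lambda\otimes V_n'^{\,\pm}$, and are the curves

$$\Gamma_n^\pm=\bigl\{(\lambda,z)\in\mathbb C^*\times\mathbb C:\ z(\lambda-t)(\lambda-t(2+\omega^{\pm n}))=0\bigr\}.$$

Each of these curves has two nodes. The nodes are the only points of $\operatorname{Irr}_n$ with no neighbourhood homeomorphic to a point or a disc.

### 4.3 Recovering the parameter

Call a representation $\sigma$ *approximable* if there is a continuous representation $\pi$, which is a Hilbert sum of isolated irreducible representations, such that $\|\sigma(c)\|\le\|\pi(c)\|$ for all $c\in C(t)$. This notion also depends only on the pro-C\*-algebra.

**Proposition 4.2.** *The approximable points of $\Gamma_n^\pm$ form the circle $z=0$, $|\lambda|=1$.*

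*Proof.* The elements $z$ and $x^*x-yy^*$ vanish in all the representations (6). An approximable point therefore satisfies $z=0$ and $|\lambda|=|\lambda|^{-1}$.

Conversely, let $|\lambda|=1$. Since $q=\frac12$, the generators of $W_q$ have norm at most $1$ on $V_N^+$, and we may take $c_j>0$. Hence $\pi=\bigoplus_NV_N^+\otimes V_n'^{\,\pm}$ is continuous. Let $f_N\in V_N^+$ be the unit vector proportional to

$$\sum_{N/3\le j\le2N/3}\lambda^{-j}v_j .$$

In this range of $j$, the $c_j$ tend uniformly to $1$ and the eigenvalues of $h,k$ tend uniformly to $0$. Apply Lemma 2.1, in a suitable $C_R$, to the isometries $v'\mapsto f_N\otimes v'$. It shows that $(\lambda,0)$ is approximable. ∎

**Theorem 4.3.** *The pro-C\*-algebras $C(t)$, for $\frac13<t<1$, are pairwise non-isomorphic.*

*Proof.* Consider the set of $n\ge2$ such that two distinct nodes of $\operatorname{Irr}_n$ lie in one connected component of the set of non-approximable points. It is an invariant of $C(t)$.

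The node $\lambda=t$ lies inside the unit circle. By Proposition 4.2, the set in question is therefore

$$\{n\ge2:\ t\,|2+\omega^n|<1\}.$$

The numbers $|2+\omega^n|$ are dense in $[1,3]$, so this set determines $t$. ∎

This proves Theorem B.

## 5 Representations of bounded dimension

Let $\mathbb CQ\to A$ and $\mathbb CQ'\to A$ be two acyclic presentations, with C\*-algebras $C$ and $C'$ and ideals $J_d$ and $J'_d$. The two sets of vertex idempotents are conjugate in $A$. Composing the second presentation with an inner automorphism, we may assume that they coincide. This changes neither its kernel nor the isomorphism classes of modules.

### 5.1 Comparison of the harmonic representations

For a dimension vector $\mathbf d$, let $E_{\mathbf d}=\bigoplus\mathbb C^{d_i}$. The variety of $A$-module structures on $E_{\mathbf d}$ embeds in the representation spaces of both quivers. It contains the compact sets $Z_{\mathbf d}$ and $Z'_{\mathbf d}$ of structures which are harmonic for the first and the second presentation.

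On the representation space of $Q'$, put

$$\mu=\sum_a(a^*a-aa^*)-\sum_i\theta_ie_i .$$

We use the following results of Harada and Wilkin [9], which extend those of Neeman [14]. The downward gradient flow of $\|\mu\|_2^2$ converges. On the $\theta$-semistable locus its limit map $\psi$ is continuous and takes values in $\mu^{-1}(0)$. Moreover, $\psi(X)$ is isomorphic to the direct sum of the stable factors of $X$.

We obtain continuous maps

$$\psi:Z_{\mathbf d}\longrightarrow Z'_{\mathbf d},\qquad\psi(X)\simeq X\ \text{ as $A$-modules}.$$

Call a linear map $T$ an *intertwiner* from $X$ to $Y$ if both $T$ and $T^*$ are $A$-linear.

**Lemma 5.1.** *An intertwiner from $X\in Z_{\mathbf d}$ to $Y\in Z_{\mathbf e}$ is also an intertwiner from $\psi(X)$ to $\psi(Y)$.*

*Proof.* The component of the gradient at an arrow $a$ is $4(a\mu-\mu a)$. Hence $\psi$ commutes with orthogonal direct sums and with unitary changes of basis.

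The intertwiners from $X\oplus Y$ to itself form a C\*-algebra, which is spanned by its unitaries. Each of these unitaries fixes $X\oplus Y$, and therefore fixes $\psi(X)\oplus\psi(Y)$. ∎

### 5.2 Proof of Theorem C

Fix $d$. Let $D$ be the C\*-algebra of families of continuous maps

$$f:Z_{\mathbf d}\to\operatorname{End}_{\mathbb C}(E_{\mathbf d}),\qquad\textstyle\sum d_i\le d,$$

such that $Tf(X)=f(Y)T$ for every intertwiner $T$ from $X$ to $Y$. Using Lemma 5.1, we define homomorphisms

$$\Phi:C\to D,\quad\Phi(c)(X)=X(c),\qquad\qquad\Phi':C'\to D,\quad\Phi'(c)(X)=\psi(X)(c).$$

The kernel of $\Phi$ is $J_d$. By Theorem 1.1, every point of $Z'_{\mathbf d}$ is unitarily equivalent to some $\psi(X)$. So the kernel of $\Phi'$ is $J'_d$.

It remains to prove that $\Phi$ and $\Phi'$ are surjective. We use the Stone–Weierstrass theorem for a postliminal C\*-algebra $D$ [6, §11.1]. It says that a C\*-subalgebra equals $D$ if the irreducible representations of $D$ remain irreducible and pairwise inequivalent on it.

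Our $D$ is a subalgebra of a finite product of algebras of continuous matrix-valued functions. It is therefore postliminal, and each of its irreducible representations is contained in the evaluation at some point $X$. This $X$ is an orthogonal sum of stable modules, and evaluation at $X$ splits accordingly.

If $X$ is stable, so is $\psi(X)$. Evaluation at $X$ is then irreducible on both $\Phi(C)$ and $\Phi'(C')$. In particular, the irreducible representations of $D$ are the evaluations at stable points.

Suppose that the evaluations at two stable points $X,Y$ are equivalent on $\Phi(C)$ or on $\Phi'(C')$. Then $X\simeq Y$ as modules. By Theorem 1.1 there is a unitary intertwiner from $X$ to $Y$, so the evaluations are equivalent on $D$.

We conclude that

$$C/J_d\simeq D\simeq C'/J'_d .$$

These isomorphisms are compatible with changing $d$. They match the two representations attached to each stable module. ∎

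Proposition 2.2 shows that such a compatible system of isomorphisms need not come from an isomorphism between $C$ and $C'$.

## 6 Weights in the $g$-fan, and applications

In this chapter the presentation is acyclic, and $C=C(Q,I,\theta)$.

### 6.1 Two-term complexes

Let $U=(d_U:U^{-1}\to U^0)$ be a complex of finitely generated projective $A$-modules. For any module $M$, composition with $d_U$ gives a linear map

$$U_M:\operatorname{Hom}(U^0,M)\longrightarrow\operatorname{Hom}(U^{-1},M).$$

The complex defines a weight $[U]$, whose value on a finite-dimensional $M$ is $\dim\ker U_M-\dim\operatorname{coker}U_M$.

The complex is *presilting* if $\operatorname{Hom}(U,U[1])=0$ in the homotopy category. A weight *lies in the $g$-fan* if it can be written

$$\theta=\sum_j\lambda_j[U_j],\qquad\lambda_j>0,\qquad U=\bigoplus_jU_j\ \text{ presilting}.\tag{7}$$

The finite-dimensional semistable modules for these weights were described by Brüstle, Smith and Treffinger [4] and by Yurikusa [16]. We need an analogue for Hilbert spaces. Fix $\theta$ and $U$ as in (7).

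**Lemma 6.1.** *Let $V$ be a two-term complex of finitely generated projectives with $\operatorname{Hom}(U,V[1])=0$, and let $N$ be a quotient of $\operatorname{coker}d_V$. Then $\theta(N)\ge0$, and the inequality is strict if $\ker U_N\ne0$.*

*Proof.* A map $U^{-1}\to N$ lifts to $V^0$. By hypothesis the lift has the form $\alpha d_U+d_V\beta$, and the second term vanishes in $N$. Thus $U_N$ is surjective, and $\theta(N)=\sum\lambda_j\dim\ker(U_j)_N$. ∎

**Lemma 6.2.** *For every harmonic representation $H$, the bounded operator $U_H$ is bijective.*

*Proof.* A nonzero element of $\ker U_H$ is a nonzero map $\operatorname{coker}d_U\to H$. By Lemma 6.1 with $V=U$, its image $N$ satisfies $\theta(N)>0$. This contradicts Lemma 3.2, so $U_H$ is injective.

A Hilbert space ultrapower of $H$ is again harmonic. Injectivity on the ultrapower means that $U_H$ is bounded below.

The dual space of $H$, with the transposed operators, is a harmonic representation of the opposite presentation with weight $-\theta$. The complex $\operatorname{Hom}_A(U,A)[1]$ is presilting, and its summands have weights $-[U_j]$. The operator that it defines on the dual of $H$ is the transpose of $U_H$. So this transpose is also bounded below, and $U_H$ is surjective. ∎

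### 6.2 Proof of Theorem D

1 – We use Bongartz's completion [3]. Choose a finite direct sum $U'$ of copies of $U$ and a morphism $U'\to A[1]$ through which every morphism $U\to A[1]$ factors. Represent it by $\gamma:U'^{-1}\to A$, and let

$$V=\bigl(U'^{-1}\xrightarrow{\ (d_{U'},\,\gamma)\ }U'^{\,0}\oplus A\bigr).$$

Applying $\operatorname{Hom}(U,-)$ to the triangle $A\to V\to U'\to A[1]$ gives $\operatorname{Hom}(U,V[1])=0$. Put $n=\dim\operatorname{coker}d_V$.

Let $H$ be harmonic, and let $v\in H=\operatorname{Hom}(A,H)$. By Lemma 6.2 there is $w:U'^{\,0}\to H$ with $v\gamma=wd_{U'}$. The map $(-w,v):V^0\to H$ factors through $\operatorname{coker}d_V$. Its image $N$ contains $v$, and $\theta(N)\ge0$ by Lemma 6.1. By Lemma 3.2, $N$ is stable under $C$.

Every cyclic representation of $C$ therefore has dimension at most $n$. A finite direct sum of pairwise inequivalent irreducible representations is cyclic. Hence $C$ has finitely many irreducible representations, all of finite dimension, and it is the product of the corresponding matrix algebras. By Theorem 1.1 these representations are the $\theta$-stable modules.

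2 – Let $\Theta$ be the set of weights admitting a nonzero semistable module. Asai proved that the complement of $\overline\Theta$ is the union of the open cones of maximal dimension of the $g$-fan [1, Theorem 3.17]. If $\theta\notin\overline\Theta$, part 1 applies and there is no stable module. Thus $C=0$.

Suppose now that $\theta=\lim\theta_k$ with $\theta_k\in\Theta$. Choose $\theta_k$-stable modules $M_k$ with harmonic metrics. Their arrows are uniformly bounded, since $Q$ has no oriented cycle. They define a unital homomorphism

$$C\longrightarrow\prod_k\operatorname{End}_{\mathbb C}(M_k)\Big/\bigoplus_k\operatorname{End}_{\mathbb C}(M_k),$$

whose target is the algebra of bounded sequences modulo sequences tending to $0$. The limit of the normalised traces along a free ultrafilter gives a tracial state on $C$. In particular $C\ne0$. ∎

### 6.3 Cases in which the conjecture holds

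**Corollary 6.3.** *Two acyclic presentations of $A$ give isomorphic C\*-algebras in each of the following cases.*

*1 – The weight $\theta$ lies in the $g$-fan.*

*2 – The algebra $A$ has finitely many bricks, that is, finitely many modules with only scalar endomorphisms, up to isomorphism. This includes the case of finite representation type.*

*3 – The irreducible representations of both C\*-algebras have bounded finite dimension.*

*Proof.* Case 1 is Theorem D. In case 2 every weight lies in the $g$-fan [5], [1]. In case 3 we have $J_d=J'_d=0$ for large $d$, and Theorem C applies. ∎
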